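\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\mathscr{L}}
\newcommand{\GR}{\mathscr{R}}
\newcommand{\GH}{\mathscr{H}}
\newcommand{\GD}{\mathscr{D}}
\newcommand{\GJ}{\mathscr{J}}
\newcommand{\rL}{\mathrel{\GL}}
\newcommand{\rR}{\mathrel{\GR}}
\DeclareMathOperator{\im}{im}

\newcommand{\NO}{\textbf{NO}}
\newcommand{\YES}{\textbf{YES}}

\begin{document}

\title{Recognising Regular Automatic Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which takes an arbitrary collection of finite automata
and an integer $n$, and decides whether the automata form an automatic
structure for a regular semigroup with at most $n$ idempotents. If they do,
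it computes an assignment of generators and a Rees matrix representation of
every principal factor, with an automatic structure for every maximal
subgroup. No bound $n$ is needed for completely simple semigroups, completely
zero-simple semigroups, Clifford semigroups or bands of groups. Kambites and
Otto treated the first two classes, assuming that the input is an automatic
structure and that an interpretation is supplied. By contrast, we show that
regularity, simplicity and zero-simplicity of automatic monoids are
$\Pi^0_2$-complete. We also answer two questions of Kambites and Otto: no
algorithm finds an assignment of generators for every automatic structure,
but one can decide whether a finite presentation of an automatic semigroup
presents a group.
\end{abstract}

\maketitle

\section{Introduction}

Much of the practical value of \textit{automatic groups} comes from the fact
that an automatic structure can be checked. Given some finite automata, one
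can decide whether they form an automatic structure for a group
\cite[Section~5.1]{Epstein92}, and it follows that such a structure can be
found from a finite presentation whenever one exists. The definition of
automaticity carries over to semigroups, as does the quadratic time solution
of the word problem \cite{Campbell01}. The checking procedure relies on
inverses, and does not carry over.

Problems in which an automatic structure for a semigroup is part of the input
were studied systematically by Kambites and Otto \cite{KO}. Their principal
result is that one can decide whether the semigroup is completely simple or
completely zero-simple, and if so compute a Rees matrix representation
\cite[Theorems~6.3 and~6.6]{KO}. Their algorithms make two assumptions: the
input is known to be an automatic structure, and it is \textit{interpreted},
meaning that a representative is supplied for each generator. On the negative
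side, right invertibility \cite{KO}, reachability in the Cayley graph
\cite{Lohrey05} and cancellativity \cite{Cain06} are undecidable. Cain and
Pfeiffer \cite{CP} later gave algorithms recognising completely simple and
Clifford semigroups from interpreted word-hyperbolic structures. We know of
no subsequent extension of the theorem of Kambites and Otto for automatic
structures.

In this paper we remove both of their assumptions, and enlarge the class of
semigroups. Our main result, Theorem~\ref{thm_main}, is an algorithm which
decides whether \textit{arbitrary} automata form an automatic structure for a
regular semigroup with at most $n$ idempotents, where $n$ is part of the
input. The case $n=1$ is the checking procedure for groups. For completely
simple and completely zero-simple semigroups, and for bands of groups, a
suitable $n$ can be computed from the number of generators.

We also show that neither condition on the semigroup can be omitted. Without
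the bound, regularity is undecidable, and so are simplicity and
zero-simplicity. Without regularity, one cannot even decide whether there are
at most four $\GH$-classes. Moreover, for semigroups in general, one can
neither check an automatic structure nor interpret one. We have not been able
to replace ``at most $n$'' by ``finitely many'';
Section~\ref{sec_questions} describes a group-theoretic obstacle to doing so.

Section~\ref{sec_foundations} fixes our terminology, and
Section~\ref{sec_basic} gives some basic algorithms.
Section~\ref{sec_undec} contains the undecidability results, including a
negative answer to \cite[Question~2.5]{KO}. In Section~\ref{sec_regular} we
prove the main theorem, compute Rees matrix representations, and treat
semigroups given by presentations, answering \cite[Question~3.1]{KO}
positively.

\section{Foundations}\label{sec_foundations}

This section recalls the formalism of \cite{KO}, and restates it in terms of
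actions. We refer to \cite{Howie95} for semigroup theory. We write $\epsilon$
for the empty word, and $S^1$ for the semigroup $S$ with a new identity
adjoined, whether or not $S$ already has one.

\subsection{Synchronous relations}

For words $u$ and $v$, let $\delta(u,v)$ be the word of pairs obtained by
padding the shorter on the right with a new symbol and reading the two in
parallel. A relation $R$ is \textit{synchronous} if $\delta(R)$ is a regular
language, and an automaton for $R$ is one which accepts exactly $\delta(R)$.
Synchronous relations are effectively closed under Boolean operations,
composition, inversion and projection, and first-order statements about them
are decidable \cite[Chapter~1]{Epstein92}. If $K$ is regular and $R$ is
synchronous, then $\{(yu,yv) \mid y\in K,\ (u,v)\in R\}$ is synchronous too.
We use these facts freely.

\subsection{Automatic structures and automatic actions}

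A \textit{pre-automatic structure} $\Gamma$ consists of a finite alphabet
$A$, together with automata for a language $L\subseteq A^+$ and for
synchronous relations $L_=$ and $L_a$ ($a\in A$) on $L$. An
\textit{interpretation} of $\Gamma$ is a morphism $\sigma:A^+\to S$ to a
semigroup such that $\sigma(L)=S$ and, for all $u,v\in L$ and $a \in A$,
$$(u,v)\in L_= \iff \sigma(u)=\sigma(v), \qquad
  (u,v)\in L_a \iff \sigma(ua)=\sigma(v).$$
If one exists, $\Gamma$ is an \textit{automatic structure} for $S$, and $S$
is \textit{automatic}; the semigroup is then determined up to isomorphism
\cite[Proposition~2.3]{KO}. The structure is a \textit{cross-section} if
$L_=$ is equality. An \textit{assignment of generators} is a map
$\iota:A\to L$ such that some interpretation satisfies
$\sigma(a)=\sigma(\iota(a))$ for all $a$. An \textit{interpreted} automatic
structure is one supplied with such a map. If the empty word is wanted as the
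representative of an identity, we replace it by a new letter.

An \textit{automatic action} of $A$ consists of a non-empty regular language
$L$ over any finite alphabet, a synchronous equivalence relation $L_=$ on
$L$, and maps $x\mapsto x\cdot a$ ($a\in A$) of the set $X=L/L_=$ such that
each relation $\{(u,v) \mid [u]\cdot a=[v]\}$ is synchronous. Here $[u]$ is
the class of $u$. We extend the action to words, and write
$$\im(w)=X\cdot w, \qquad \ker(w)=\{(x,y) \mid x\cdot w=y\cdot w\}$$
for the \textit{image} and \textit{kernel} of $w\in A^+$. Automata for these,
and for $L_w=\{(u,v)\mid [u]\cdot w=[v]\}$, can be computed. We write
$u\sim v$ if $u$ and $v$ act in the same way on $X$. This is a decidable
congruence, and $T=A^+/{\sim}$ is the \textit{transition semigroup}.

One can decide whether the language and relations of a pre-automatic
structure form an automatic action; if so, we say that it \textit{defines an
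action}. Every automatic structure does. Indeed, an interpretation $\sigma$
identifies $X$ with $S$ in such a way that $[u]=\sigma(u)$ and
$x\cdot w=x\sigma(w)$. The next lemma says what more is required.

\begin{lemma}\label{lem_criterion}
Suppose that $\Gamma$ defines an action. Let $\iota:A\to L$ be a map, and put
$x_a=[\iota(a)]$. Then $\Gamma$ is an automatic structure with assignment of
generators $\iota$ if and only if the following hold for all $a\in A$:
\begin{itemize}
\item[(A)] $u\sim v$ whenever $(u,v)\in L_=$, and $ua\sim v$ whenever
           $(u,v)\in L_a$;
\item[(B)] $a\sim\iota(a)$;
\item[(C)] $x_a\cdot v=[av]$ whenever $v\in A^*$ and $av\in L$.
\end{itemize}
\end{lemma}
\begin{proof}
Necessity follows from the identification just described. Conversely, by (A)
the product $x*[u]=x\cdot u$ on $X$ is well defined, and induction on $|w|$
shows that $[u]\cdot w=[v]$ implies $uw\sim v$. So if $[u]*[w]=[v]$ then
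$(x*[u])*[w]=x\cdot uw=x*[v]$, and $*$ is associative. Let
$\sigma:A^+\to(X,*)$ be the morphism with $\sigma(a)=x_a$. By (B) we have
$x*\sigma(a)=x\cdot a$. Hence $\sigma(av)=x_a\cdot v$, and (C) gives
$\sigma(u)=[u]$ for all $u\in L$. Thus $\sigma$ is an interpretation with
$\sigma(a)=\sigma(\iota(a))$.
\end{proof}

The formula $\sigma(av)=x_a\cdot v$ also solves the word problem, uniformly
in the interpreted structure.

\subsection{Regular semigroups}

An element $x$ is \textit{regular} if $xx'x=x$ for some $x'$, and a semigroup
is regular if all its elements are. Recall that Green's relation $\GL$ is a
right congruence, that $\GR$ is a left congruence, and that an element which
is $\GL$- or $\GR$-related to a regular element is regular. In a regular
semigroup every $\GL$-class and every $\GR$-class contains an idempotent. We
need the following classical observation.

\begin{lemma}\label{lem_imker}
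In a semigroup of transformations acting on the right, $\GL$-related elements
have the same image and $\GR$-related elements have the same kernel. For
pairs of regular elements, both converses hold.
\end{lemma}
\begin{proof}
The first statement is clear. Suppose $vv'v=v$. Then $v'v$ fixes the image of
$v$ pointwise, so $u=uv'v$ if $u$ has the same image as $v$. Also $x$ and
$x\cdot vv'$ always have the same image under $v$, so $u=vv'u$ if $u$ has the
same kernel as $v$. Now exchange the roles of $u$ and $v$.
\end{proof}

\section{Basic Algorithms}\label{sec_basic}

In this section we collect the tools needed for the main theorem. The first
applies once a semigroup is known to be regular.

\begin{proposition}\label{prop_green}
There is an algorithm for the following problem:

\textbf{Instance:} a finite generating set $A$, and a solution to the word
problem, for a regular semigroup with finitely many $\GL$- and $\GR$-classes;

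\textbf{Problem:} list the idempotents, and compute for each $\GL$-class and
each $\GR$-class an automaton accepting the words in $A^+$ which represent
its elements.
\end{proposition}
\begin{proof}
For any $x$ we can find, by search, an element $x'$ with $xx'x=x$. Then
$x\rL y$ if and only if $x=xy'y$ and $y=yx'x$, so $\GL$ is decidable. Start
from the classes of the generators, and multiply on the right by generators
until no new class appears. Since $\GL$ is a right congruence, this yields an
automaton which computes the $\GL$-class of a word. The dual construction
reads words from right to left, and deals with $\GR$.

Let $e$ be an idempotent, and let $\ell$ and $r$ be our representatives of
its $\GL$-class and $\GR$-class. Then $\ell e=\ell$ and $er=r$, and
$e=\alpha\ell=r\beta$ for some $\alpha,\beta\in S^1$. Put $z=(\ell r)'$.
Multiplying $\ell rz\ell r=\ell r$ by $\alpha$ on the left and $\beta$ on the
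right gives $erz\ell e=e$, that is, $rz\ell=e$. So all idempotents occur
among the finitely many elements $r(\ell r)'\ell$, which we can test and
compare.
\end{proof}

The next lemma reduces infinitely many equations to finitely many. It takes
the place of the word differences used for groups in \cite{Epstein92}.

\begin{lemma}\label{lem_exchange}
Let $U$ be a semigroup with at most $n$ $\GL$-classes and at most $n$
$\GR$-classes. Let $\theta:A^*\to U^1$ be a monoid morphism, let $c\in A^*$,
and let $R$ be a relation on $A^*$ having a deterministic automaton with $m$
states. If $\theta(uc)=\theta(v)$ for all $(u,v)\in R$ with
$|u|,|v|<2m(n+1)^2$, then the same holds for all $(u,v)\in R$.
\end{lemma}
\begin{proof}
Put $k=m(n+1)^2$ and $\bar c=\theta(c)$. For a word of pairs $\omega$, let
$\omega_1,\omega_2\in U^1$ be the images under $\theta$ of its two
coordinates, with the padding deleted. Suppose that $\omega$ is a shortest
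accepted word with $\omega_1\bar c\neq\omega_2$. Then $|\omega|\geq 2k$, so
$\omega=\alpha\beta$ with $|\alpha|,|\beta|\geq k$.

Label each prefix $\gamma$ of $\alpha$ with the state it reaches and the
$\GL$-classes of $\gamma_1$ and $\gamma_2$ in $U^1$. There are at most $k$
labels, so two prefixes have the same label. Deleting the factor between them
gives a shorter word $\alpha'$. It reaches the same state as $\alpha$ and,
because $\GL$ is a right congruence, we have
$$\alpha_1=x_1\alpha'_1, \qquad \alpha_2=x_2\alpha'_2$$
for some $x_1,x_2\in U^1$. Dually, label each suffix $\gamma$ of $\beta$ with
the state in which the run on $\omega$ starts to read it, and the
$\GR$-classes of $\gamma_1\bar c$ and $\gamma_2$. We obtain a shorter word
$\beta'$, accepted from the state reached by $\alpha$, with
$$\beta_1\bar c=\beta'_1\bar c\,y_1, \qquad \beta_2=\beta'_2y_2$$
for some $y_1,y_2\in U^1$.

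The words $\alpha'\beta'$, $\alpha\beta'$ and $\alpha'\beta$ are accepted,
and are shorter than $\omega$. The first shows that
$\alpha'_1\beta'_1\bar c$ and $\alpha'_2\beta'_2$ are the same element $z$.
The other two then give $x_1z=x_2z$ and $zy_1=zy_2$. Hence
$$\omega_1\bar c=x_1zy_1=x_2zy_1=x_2zy_2=\omega_2,$$
a contradiction.
\end{proof}

Call an automatic action \textit{$n$-bounded} if the words of $A^+$ have at
most $n$ distinct images and at most $n$ distinct kernels. A \textit{pivot}
for an image $I$ is a word $t\in A^+$ which acts injectively on $I$ and
satisfies $I\cdot t=\im(t)$.

\begin{proposition}\label{prop_bounded}
There is an algorithm for the following problem:

\textbf{Instance:} an automatic action and a positive integer $n$;

\textbf{Problem:} decide whether the action is $n$-bounded and, if so, find a
word with each image, and an automaton accepting the pivots for each image.
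\end{proposition}
\begin{proof}
We have $\im(ua)=\im(u)\cdot a$, while $\ker(au)$ consists of the pairs
$(x,y)$ with $(x\cdot a,y\cdot a)\in\ker(u)$. So we can generate the images
and kernels from those of the letters, stopping when both lists are closed or
when one has more than $n$ members. In the former case, finite automata
compute $\im(t)$ and $I\cdot t$ by reading $t$ forwards, and $\ker(t)$ by
reading it backwards. These data determine whether $t$ is a pivot for $I$.
\end{proof}

\begin{lemma}\label{lem_pivot}
Let $\sigma:A^+\to S$ be a morphism onto a regular semigroup with at most $n$
idempotents. Consider an automatic action in which $\sigma(u)=\sigma(v)$
implies $u\sim v$. Then the action is $n$-bounded, and $t$ is a pivot for
$\im(u)$ whenever $\sigma(t)$ is an idempotent $\GL$-related to $\sigma(u)$.
\end{lemma}
\begin{proof}
The semigroup $S$ has at most $n$ $\GL$-classes and at most $n$
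$\GR$-classes, and $T$ is a quotient of $S$. So the action is $n$-bounded by
Lemma~\ref{lem_imker}. A word $t$ as described fixes $\im(t)=\im(u)$
pointwise.
\end{proof}

We can now analyse the transition semigroup of a structure which has been
neither checked nor interpreted.

\begin{proposition}\label{prop_transition}
There is an algorithm, halting on every instance, for the following problem:

\textbf{Instance:} a pre-automatic structure $\Gamma$ which defines an
action, and a positive integer $n$;

\textbf{Problem:} \textbf{either} establish that the action is $n$-bounded
and $T$ is regular, \textbf{or} establish that $\Gamma$ is not an automatic
structure for a regular semigroup with at most $n$ idempotents.
\end{proposition}
\begin{proof}
Check that the action is $n$-bounded, and choose words $\ell_1,\dots,\ell_k$,
one with each image. For each of the finitely many words $u$ of the form $a$,
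$\ell_i$ or $\ell_ia$, where $a\in A$, do the following:
\begin{itemize}
\item[(i)] choose a pivot $t\in L$ for $\im(u)$;
\item[(ii)] choose $w\in L$ with $[w]\cdot ut=[t]$;
\item[(iii)] check that $uwu\sim u$.
\end{itemize}
Each choice is from a regular language which we can compute. If one of these
languages is empty, or a check fails, report the second alternative.

To justify this, suppose that $\sigma$ is an interpretation in a regular
semigroup $S$ with at most $n$ idempotents. By Lemma~\ref{lem_pivot}, the
action is $n$-bounded and (i) is possible. Whichever pivot is chosen,
regularity gives
$$[t]\in S\sigma(t)=\im(t)=X\cdot ut,$$
so (ii) is possible. Then $\sigma(wut)=\sigma(t)$. Hence, for every $x\in X$,
the elements $x\cdot uwu$ and $x\cdot u$ of $\im(u)$ have the same image
under $t$. They are therefore equal, and (iii) holds.

Now suppose that all the steps succeed. Then the words $a$, $\ell_i$ and
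$\ell_ia$ are regular in $T$, so by Lemma~\ref{lem_imker} each is
$\GL$-related in $T$ to some $\ell_j$. Since $\GL$ is a right congruence,
induction on length shows that every word is $\GL$-related in $T$ to some
$\ell_j$. Thus $T$ is regular.
\end{proof}

\section{Undecidability of Regularity and Related Problems}\label{sec_undec}

The three constructions in this section mark the limits of the main theorem.
Our Turing machines are deterministic, with a single tape which is infinite
to the right. A configuration is written as the tape contents with the state
inserted at the head. The configurations then form a regular language, on
which the successor relation is synchronous. Letting multiplication by a
generator perform one step of a machine is a familiar device
\cite{KO,Lohrey05}.

\subsection{Regularity and simplicity}

We use the fact that it is $\Pi^0_2$-complete to determine whether a machine
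halts on every input \cite{Rogers67}.

\begin{theorem}\label{thm_simple}
For each of the properties ``regular'', ``simple'', ``bisimple'' and
``zero-simple'', the following problem is $\Pi^0_2$-complete, and in
particular undecidable:

\textbf{Instance:} an interpreted automatic cross-section for a monoid;

\textbf{Problem:} decide whether the monoid has the property.
\end{theorem}
\begin{proof}
The word problem is uniformly solvable, so the definitions of the properties
place the problems in $\Pi^0_2$.

Let $\mathcal M$ be a machine with initial state $q_0$. Let $B$ consist of a
symbol $\#$ and the letters needed to write the words $\delta(x,\gamma)$,
where $x$ is an input and $\gamma$ is a configuration. With new symbols $p$,
$r$, $t$ and $\bar c$, put
$$N=B\cup\{r,t\},\qquad P=\{p\}\cup\{\bar c\mid c\in N\},\qquad
  Z=\{\bar c\mid c\in N\}\cup pB^*.$$
We call the words of $Z$ \textit{blocks}. For a block $z$ and a letter
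$c\in N$, define $z\circ c\in Z\cup\{\epsilon\}$ as follows, where
$w\in B^*$.
\begin{itemize}
\item[(1)] $\bar c\circ c=\epsilon$, and $\bar c\circ d=\bar c$ for
$d\neq c$.
\item[(2)] $pw\circ b=pwb$ for $b\in B$.
\item[(3)] If $w$ has no prefix of the form $\delta(x,\gamma)\#$, then
$pw\circ r=pw\circ t=\epsilon$.
\item[(4)] If $w$ has the prefix $\delta(x,\gamma)\#$, then
$pw\circ r=p\,\delta(x,q_0x)\#$. Also $pw\circ t=p\,\delta(x,\gamma')\#$ if
$\gamma$ has a successor $\gamma'$, and $pw\circ t=\epsilon$ otherwise.
\end{itemize}
Each map $z\mapsto z\circ c$ has a synchronous graph.

Let $K=N^*Z^*$. The factorisation of a word of $K$ into a word of $N^*$ and
blocks is unique, since the blocks start exactly at the letters from $P$. Let
$A=P\cup N$ act on $K$ by putting $yz\cdot c=y(z\circ c)$ when $c\in N$ and
$z$ is the last block of $yz$, and $y\cdot a=ya$ in all other cases. This
action is automatic. By (2), we have $y\cdot z=yz$ for every $y \in K$ and
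every block $z$, and so $\epsilon\cdot u=u$ for every $u\in K$.

We claim that $y\cdot ua=y\cdot(u\cdot a)$ for all $y,u\in K$ and $a\in A$.
This is trivial if $u\cdot a=ua$. Otherwise $u=u'z$ for a block $z$, and
$a\in N$, and both sides equal $(y\cdot u')(z\circ a)$. By induction,
$y\cdot uw=y\cdot(u\cdot w)$ for all $w\in A^*$. Hence the product
$y*u=y\cdot u$ makes $K$ a monoid $M$ with identity $\epsilon$. The action is
an automatic cross-section for $M$, in which each generator represents
itself.

Call a block $z$ \textit{removable} if
$(\cdots(z\circ c_1)\cdots)\circ c_k=\epsilon$ for some $c_1,\dots,c_k\in N$.
Suppose that $\mathcal M$ halts on every input. Then all blocks are
removable: in case (4), apply $r$ and then apply $t$ repeatedly. So every
block is right invertible in $M$, while every letter of $N$ is left
invertible by (1). Each element $y$ is therefore a product $u*v$ with $u$
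left invertible and $v$ right invertible, and $y\rR u\rL\epsilon$. Thus $M$
is bisimple, and hence both simple and regular.

Suppose instead that $\mathcal M$ does not halt on $x$, and let
$z=p\,\delta(x,q_0x)\#$. Every block obtained from $z$ has a prefix
$p\,\delta(x,\gamma)\#$ with $\gamma$ in the computation on $x$, so $z$ is
not removable. By induction on $|w|$, for $y\in K$ and $w\in A^*$ the word
$yz\cdot w$ consists of $y$, a block which is not removable, and possibly
further blocks. In particular $y*z*w\neq\epsilon$ for all $y,w\in K$, so $M$
is not simple. Also $z*w*z=(z\cdot w)z$ has at least two blocks, so $z$ is
not regular.

This proves hardness for the first three properties. For the fourth, adjoin a
zero, represented by a new letter. The resulting monoid is zero-simple
exactly when $M$ is simple.
\end{proof}

\subsection{Counting Green's classes}

For regular semigroups, bounding the number of idempotents amounts to
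bounding the number of $\GH$-classes. In general the latter number cannot be
controlled. The proof uses Mihailova's fibre product \cite{Mihailova58}, in
the way that Miller \cite{Miller71} used it for the generation problem.

\begin{theorem}\label{thm_four}
The following problem is undecidable:

\textbf{Instance:} an interpreted automatic cross-section for a semigroup
with exactly three idempotents and exactly four $\GL$-classes;

\textbf{Problem:} decide whether the semigroup has at most four
$\GH$-classes.
\end{theorem}
\begin{proof}
Let $Q=\langle x_1,\dots,x_k\mid r_1,\dots,r_l\rangle$ be a finitely
presented group. Let $F$ be free on the $x_i$, let $G=F\times F$, and let $H$
be free of rank $k+l$. Let $\phi:H\to G$ send the free generators to the
elements $(x_i,x_i)$ and $(r_j,1)$. The image of $\phi$ consists of the pairs
whose coordinates are equal in $Q$, so it has index $|Q|$ in $G$.

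Let $\widehat G=\{\widehat g\mid g\in G\}$ be a copy of the set $G$, and let
$S$ be the disjoint union of $G$, $H$, $\widehat G$ and $\{0\}$. Retain the
products within $G$ and within $H$, put
$$f\,\widehat g=\widehat{fg},\qquad \widehat g\,h=\widehat{g\phi(h)}
  \qquad (f,g\in G,\ h\in H),$$
and let all other products be $0$. This is associative, because the actions
of $G$ and $H$ on $\widehat G$ commute. There are three idempotents. The
$\GL$-classes are $G$, $H$, $\widehat G$ and $\{0\}$, and the $\GR$-classes
within $\widehat G$ correspond to the left cosets of $\phi(H)$. So $S$ has
$3+|Q|$ $\GH$-classes.

We can construct interpreted automatic cross-sections for $G$ and $H$
\cite{Epstein92}, with languages $K_G$ and $K_H$ over disjoint alphabets. Let
a new letter $z$ represent $\widehat 1$. Then
$K_G\cup K_H\cup K_Gz\cup\{0\}$ is the language of a cross-section for $S$.
It is effectively automatic, since a generator $h$ of $H$ acts on $K_Gz$ as
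the fixed element $\phi(h)$ acts on $K_G$. Finally, it is undecidable whether
$Q$ is trivial, by the Adian--Rabin theorem (see \cite{Miller71}).
\end{proof}

\subsection{Checking and interpreting automatic structures}

Our last construction shows that the two assumptions made in \cite{KO} are
real restrictions. Part (i) answers \cite[Question~2.5]{KO}.

\begin{theorem}\label{thm_assignment}
There is no algorithm for either of the following tasks:
\begin{itemize}
\item[(i)] given an automatic cross-section, to find an assignment of
generators;
\item[(ii)] given a pre-automatic structure, to decide whether it is an
automatic structure.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal M$ be a machine, started on the empty tape, with two halting
states $s_0$ and $s_1$. Let $C$ be the alphabet of its configurations. Let
$f:C^*\to C^*$ send $\epsilon$ to the initial configuration, send each
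configuration which has a successor to that successor, and fix all other
words. With new symbols, put
\begin{gather*}
D=C\cup\{\#,t,h\},\qquad A=D\cup\{0,a,p_0,p_1\},\\
L=D^+\cup\{0\}\cup\{p_0,p_1\}\#^*C^*\cup at^*h.
\end{gather*}
Let $L_=$ be equality. For $u\in L$ and $d\in D$, put $u\cdot d=ud$ whenever
$ud\in L$. For $\gamma\in C^*$, put
$$p_j\#^k\gamma\cdot t=p_j\#^{k+1}f(\gamma).$$
Also put $p_j\#^k\gamma\cdot h=at^kh$, unless $\gamma$ is a configuration in
state $s_{1-j}$, or $k=0$ and $\gamma\neq\epsilon$. In all remaining cases
the result of the action is $0$. This gives a pre-automatic structure which
defines an action.

We apply Lemma~\ref{lem_criterion}. Every word with a letter outside $D$ acts
as the constant map with value $0$. If $u\in L$ and $b\in A$, then either
$u\cdot b=ub$, or both $ub$ and $u\cdot b$ contain such a letter. So (A)
holds. Conditions (B) and (C) hold for each generator $b\neq a$ on taking
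$\iota(b)=b$. For $a$, condition (C) says that
$$x_a\cdot t^kh=at^kh \qquad\text{for all } k\geq 0.$$
The case $k=0$ forces $x_a$ to be $p_0$ or $p_1$, and both choices satisfy
(B). Since $p_j\cdot t^k=p_j\#^kf^k(\epsilon)$, the choice $p_j$ satisfies
(C) exactly when $\mathcal M$ does not halt in state $s_{1-j}$.

At least one choice is always valid, so we always have an automatic
cross-section. If $\mathcal M$ halts in state $s_j$, then every assignment of
generators has $\iota(a)=p_j$. An algorithm for (i) would therefore separate
the machines which halt in $s_0$ from those which halt in $s_1$. These two
sets are recursively inseparable \cite{Rogers67}.

For (ii), change the action so that $p_j\#^k\gamma\cdot h=0$ whenever
$\gamma$ is a configuration in either halting state. The same argument shows
that we now have an automatic structure if and only if $\mathcal M$ reaches
neither halting state.
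\end{proof}

\section{Regular Semigroups with Finitely Many Idempotents}\label{sec_regular}

We now turn to the positive results. We first show how to recognise the
structures in question, and then how to decompose the semigroups they
describe. After that we consider semigroups given by presentations.

\subsection{Recognising the automatic structures}

Two difficulties must be overcome. The conditions of
Lemma~\ref{lem_criterion} involve infinitely many words, and there are
infinitely many candidates for $\iota$. Lemma~\ref{lem_exchange} deals with
condition (A). For the rest, we show that long representatives can be
shortened without leaving their $\GR$-class.

\begin{theorem}\label{thm_main}
There is an algorithm for the following problem:

\textbf{Instance:} a pre-automatic structure $\Gamma$ and a positive integer
$n$;

\textbf{Problem:} decide whether $\Gamma$ is an automatic structure for a
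regular semigroup with at most $n$ idempotents and, if so, compute an
assignment of generators.
\end{theorem}
\begin{proof}
Call the instance \textit{positive} if the correct answer is \YES. We make a
sequence of checks, all of which are passed by every positive instance, and
output \NO\ as soon as one fails.

\smallskip\noindent\textit{Step 1: the transition semigroup.}
Check that $\Gamma$ defines an action, and run the algorithm of
Proposition~\ref{prop_transition}. We may now assume that the action is
$n$-bounded and that $T$ is regular. By Lemma~\ref{lem_imker}, $T$ has at
most $n$ $\GL$-classes and at most $n$ $\GR$-classes, and we can decide
whether two words are $\GR$-related in $T$.

\smallskip\noindent\textit{Step 2: condition \textup{(A)}.}
Apply Lemma~\ref{lem_exchange} with $U=T$, first to $L_=$ with $c=\epsilon$,
and then to each $L_a$ with $c=a$. This reduces (A) to finitely many
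instances of the decidable relation $\sim$. Check them.

\smallskip\noindent\textit{Step 3: shortening representatives.}
Take a deterministic automaton for $L$, with $m$ states say, and put
$k=m(n+1)$. Call a word of $L$ \textit{short} if its length is at most $k$.

Consider a state $q$ and a word $s$ of length $k$ which is accepted from $q$.
Label each of the $k+1$ factorisations $s=s_1s_2$ with the state reached from
$q$ by $s_1$ and the $\GR$-class of $s_2$ in $T^1$. Two labels coincide. So
we can write $s=\alpha\beta\gamma$, with $\beta\neq\epsilon$, in such a way
that $\alpha$ and $\alpha\beta$ lead from $q$ to the same state and
$\beta\gamma\rR\gamma$ in $T^1$. Here $\gamma\neq\epsilon$, as the adjoined
identity is alone in its $\GR$-class. The word $s_0=\alpha\gamma$ is shorter
than $s$ and is accepted from $q$. Since $\GR$ is a left congruence,
$s_0\rR s$ in $T$. Find by search a word $w\in A^*$ with $s\sim s_0w$, and
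check that
\begin{equation}\label{eq_descent}
[ps]=[ps_0]\cdot w \quad
\text{for all $p\in A^+$ leading from the initial state to $q$.}
\end{equation}
This is decidable, because it asserts that the synchronous relation formed by
the pairs $(ps_0,ps)$ is contained in $L_w$. Do this for each of the finitely
many pairs $(q,s)$.

Suppose that $\Gamma$ has an interpretation $\sigma:A^+\to S$. Since $p$ is
non-empty, $\sigma(p)$ is an element of $S=X$, and
$$[ps]=\sigma(p)\cdot s=\sigma(p)\cdot s_0w=[ps_0]\cdot w.$$
So the check succeeds. In the same way, $s_0\rR s$ in $T$ gives
$[ps_0]\rR[ps]$ in $S$. Every word of $L$ which is not short has the form
$ps$ for one of our pairs $(q,s)$. By induction on length,
\begin{equation}\label{eq_short}
\text{every $\GR$-class of $S$ contains $[y]$ for some short word $y$.}
\end{equation}

\smallskip\noindent\textit{Step 4: regularity.}
For each short word $y$, find by search a word $y'$ with $yy'y\sim y$; one
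exists because $T$ is regular. Check that
\begin{equation}\label{eq_regular}
[y]\cdot y'y=[y].
\end{equation}
If the instance is positive, then $\sigma(y)=x\sigma(y)$ for some $x\in S$,
so
$$[y]\cdot y'y=x\cdot yy'y=x\cdot y=[y],$$
and the check succeeds.

\smallskip\noindent\textit{Step 5: the assignment of generators.}
For each $a\in A$, consider the finitely many elements $[y]\cdot y'a$, where
$y$ is short, and compute a representative of each. Check that one of these
representatives, taken as $\iota(a)$, satisfies (B), and satisfies (C) for
all short words $av$. Fix such a choice.

If the instance is positive, then by \eqref{eq_short} we have
$\sigma(a)\rR\sigma(y)$ for some short $y$. By \eqref{eq_regular},
$\sigma(yy')$ is a left identity for $\sigma(y)$, and hence for $\sigma(a)$.
So $\sigma(a)=[y]\cdot y'a$ is among the elements considered, and the check
succeeds.

\smallskip\noindent\textit{Step 6: conclusion.}
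Suppose that all the checks so far have succeeded. We claim that (C) holds
for every word of $L$, and argue by induction on length. A word which is not
short can be written as $avs$, where $p=av$ and $s$ are as in Step~3. Using
$s\sim s_0w$, then the inductive hypothesis, and then \eqref{eq_descent}, we
obtain
$$x_a\cdot vs=x_a\cdot vs_0w=[avs_0]\cdot w=[avs].$$
By Lemma~\ref{lem_criterion}, $\Gamma$ is an automatic structure for a
semigroup $S$, with assignment of generators $\iota$. In particular we can
solve the word problem in $S$.

Statement \eqref{eq_short} now applies. It shows that $S$ has finitely many
$\GR$-classes and, together with \eqref{eq_regular}, that $S$ is regular. The
$\GL$-class of $\sigma(u)$ is then determined by $S\sigma(u)=\im(u)$, so
there are finitely many $\GL$-classes too. Use Proposition~\ref{prop_green}
to list the idempotents. Output \YES\ and $\iota$ if there are at most $n$ of
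them, and \NO\ otherwise.
\end{proof}

For several familiar classes, the bound need not be supplied. A \textit{band
of groups} is a semigroup in which $\GH$ is a congruence and every
$\GH$-class is a group. A \textit{Clifford semigroup} is a regular semigroup
whose idempotents are central; every such semigroup is a band of groups.

\begin{corollary}\label{cor_classes}
Let $\mathcal C$ be the class of completely simple semigroups, of completely
zero-simple semigroups, of Clifford semigroups or of bands of groups. There
is an algorithm for the following problem:

\textbf{Instance:} a pre-automatic structure;

\textbf{Problem:} decide whether it is an automatic structure for a semigroup
in $\mathcal C$ and, if so, compute an assignment of generators.
\end{corollary}
\begin{proof}
All these semigroups are regular. In a completely simple or completely
zero-simple semigroup, a non-zero product of generators is $\GR$-related to
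its first factor and $\GL$-related to its last. So there are at most
$|A|^2+1$ idempotents. If $S$ is a band of groups, its idempotents correspond
to the elements of the band $S/\GH$, which is generated by $|A|$ elements.
The free band on $|A|$ generators is finite, and its order is given by an
explicit formula \cite{GreenRees52}. Thus in each case we can compute a bound
$n$ and apply Theorem~\ref{thm_main}.

If the answer is \YES, apply Proposition~\ref{prop_green}. An $\GL$-class and
an $\GR$-class lie in the same $\GD$-class exactly when they meet, so we
obtain automata for all the $\GH$- and $\GD$-classes. Now $S$ is completely
simple if and only if it has one $\GD$-class. It is completely zero-simple if
and only if it has two $\GD$-classes and one of its idempotents is a zero. It
is a Clifford semigroup if and only if the idempotents commute with the
generators. Finally, let $K_1,\dots,K_r\subseteq A^+$ be the languages of the
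$\GH$-classes. Then $S$ is a band of groups if and only if it has $r$
idempotents and each language $aK_i$ or $K_ia$, for $a \in A$, is contained
in a single $K_j$. All these conditions are decidable.
\end{proof}

\subsection{Computing the principal factors}

Let $S$ be a regular semigroup with finitely many idempotents. Then
$\GD=\GJ$ in $S$. For a $\GD$-class $D$, let $D^0$ be the semigroup
$D\cup\{0\}$ in which the products not lying in $D$ are replaced by $0$. This
is the \textit{principal factor} of $D$, with a zero adjoined if $D$ is the
minimal ideal, and it is completely zero-simple.

We recall the explicit form of the Rees theorem \cite[Chapter~3]{Howie95}.
Let $I$ and $\Lambda$ be the sets of $\GR$- and $\GL$-classes in $D$. Fix an
idempotent $e\in D$, with $\GR$-class $R_e$, $\GL$-class $\lambda_0$ and
$\GH$-class $G$. Choose $r_i\in i\cap\lambda_0$ and
$q_\lambda\in R_e\cap\lambda$ for all $i\in I$ and $\lambda\in\Lambda$. Put
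$P_{\lambda i}=q_\lambda r_i$ if this product lies in $G$, and
$P_{\lambda i}=0$ otherwise. Then $(i,g,\lambda)\mapsto r_igq_\lambda$ gives
an isomorphism from the Rees matrix semigroup $M^0(G;I,\Lambda;P)$ to $D^0$.

Maximal subgroups of automatic completely simple and completely zero-simple
semigroups are known to be automatic \cite{Campbell02,Descalco02,KO}. To
reach the other $\GD$-classes we use the Schreier generators for a maximal
subgroup, as in \cite{Ruskuc99}. Similar rewriting is applied to automatic
structures for subsemigroups in \cite{CGR}.

\begin{theorem}\label{thm_rees}
There is an algorithm for the following problem:

\textbf{Instance:} an automatic structure, not necessarily interpreted, for a
regular semigroup $S$ with finitely many idempotents;

\textbf{Problem:} for each $\GD$-class $D$, construct (i) an interpreted
automatic structure $\Delta$ for a maximal subgroup $G$ in $D$, and (ii) a
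finite matrix $P$, whose entries are $0$ or representatives from $\Delta$,
such that $D^0\cong M^0(G;I,\Lambda;P)$.
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{thm_main} for $n=1,2,\dots$ until it
returns an assignment of generators. Let $\sigma$ be the corresponding
interpretation; we suppress it in products. By Proposition~\ref{prop_green},
we can find the $\GD$-classes and, for each of them, elements $e$, $r_i$,
$q_\lambda$ and $P_{\lambda i}$ as above. We take $q_{\lambda_0}=e$. Find by
search elements $q'_\lambda$ with $q_\lambda q'_\lambda=e$, taking
$q'_{\lambda_0}=e$. If $x\in R_e\cap\lambda$, then $x\in S^1q_\lambda$ and
$xq'_\lambda\rL q_\lambda q'_\lambda$, from which it follows that
\begin{equation}\label{eq_schreier}
xq'_\lambda q_\lambda=x \qquad\text{and}\qquad xq'_\lambda\in G.
\end{equation}

Whenever $\lambda\in\Lambda$ and $a\in A$ satisfy $q_\lambda a\in R_e$, write
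$\lambda a$ for the $\GL$-class of $q_\lambda a$. Introduce a letter
$b_{\lambda,a}$ to represent the element $q_\lambda aq'_{\lambda a}$ of $G$.
These letters form the alphabet of $\Delta$.

Let $K$ be the regular language of words in $L$ which represent elements of
$G$, and let $u=a_1\cdots a_m\in K$. Since $eu=u$ in $S$, all the elements
$ea_1\cdots a_j$ lie in $R_e$. Let $\lambda_j$ be the $\GL$-class of
$ea_1\cdots a_j$, so that $\lambda_m=\lambda_0$. Right multiplication by
$a_j$ keeps $ea_1\cdots a_{j-1}$ in its $\GR$-class, so it does the same for
the $\GL$-related element $q_{\lambda_{j-1}}$. Hence $\lambda_{j-1}a_j$ is
defined, and it equals $\lambda_j$. Put
$$\phi(u)=b_{\lambda_0,a_1}\,b_{\lambda_1,a_2}\cdots b_{\lambda_{m-1},a_m}.$$
By \eqref{eq_schreier} and induction, the first $j$ letters of $\phi(u)$
represent $ea_1\cdots a_jq'_{\lambda_j}$. So $\phi(u)$ represents the same
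element as $u$.

The map $\phi$ is injective, and is computed letter by letter by a finite
automaton. It therefore takes regular subsets of $K$ to regular languages,
and synchronous relations on $K$ to synchronous relations, effectively. For
each new letter $b$, find $w_b\in K$ representing the same element. Let
$\Delta$ have language $\phi(K)$, and let its relations be the images under
$\phi$ of $L_=\cap(K\times K)$ and of the relations
$L_{w_b}\cap(K\times K)$. This is an automatic structure for $G$, with
assignment of generators $b\mapsto\phi(w_b)$. Finally, represent each
non-zero entry of $P$ by a word of $K$, and apply $\phi$.
\end{proof}

\subsection{Semigroups given by presentations}

Kambites and Otto asked whether one can decide if a finitely presented
semigroup, known to be automatic, is a group \cite[Question~3.1]{KO}. A
regular semigroup with one idempotent is a group, so the case $n=1$ of the
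next theorem gives a positive answer. The proof adapts McKinsey's method for
residually finite algebras \cite{McKinsey43}, with automatic actions in place
of finite quotients.

\begin{theorem}\label{thm_presentation}
There is an algorithm for the following problem:

\textbf{Instance:} a finite presentation of a semigroup $S$ which is known to
be automatic, and a positive integer $n$;

\textbf{Problem:} decide whether $S$ is regular with at most $n$ idempotents
and, if so, compute an interpreted automatic structure for $S$.
\end{theorem}
\begin{proof}
Let $A$ be the generating set of the presentation. We can enumerate the
automatic actions of $A$ in which $u\sim v$ for each defining relation $u=v$.
Call these the \textit{actions of $S$}. Right multiplication on $S^1$ is one
of them. To see this, take any automatic structure for $S$, add $\epsilon$ to
represent the new identity, and express each $a\in A$ as a word in the
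generators of that structure. We do not need to know where this action occurs
in the enumeration.

Since the action on $S^1$ is faithful, we can solve the word problem in $S$.
We search simultaneously for a derivation of $u=v$, and for an action of $S$
in which $u\not\sim v$.

Now run the following two searches in parallel.
\begin{itemize}
\item[(i)] Using Proposition~\ref{prop_bounded}, look for an action of $S$
which is not $n$-bounded, or which has an image with no pivot.
\item[(ii)] Look for a finite set $F$ of regular elements such that, for all
$a\in A$ and $f\in F$, the elements $a$ and $fa$ are $\GL$-related to members
of $F$, and $a$ and $af$ are $\GR$-related to members of $F$. These
conditions are witnessed by finitely many equations.
\end{itemize}
If (i) succeeds, then the answer is \NO, by Lemma~\ref{lem_pivot}. Search
(ii) succeeds exactly when $S$ is regular with finitely many $\GL$- and
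$\GR$-classes. In that case we obtain the answer by counting the idempotents,
using Proposition~\ref{prop_green}.

We must show that one of the searches succeeds. If (i) does not, then the
action on $S^1$ is $n$-bounded, and every image $S^1u$ has a pivot $t$. Then
$t\in S^1t=S^1ut$, say $t=sut$. The elements $usu$ and $u$ of $S^1u$ have the
same image under $t$, so $usu=u$. Thus $S$ is regular. By
Lemma~\ref{lem_imker} it has finitely many $\GL$- and $\GR$-classes, so (ii)
succeeds.

Suppose finally that the answer is \YES. Enumerate the structures $\Gamma$
accepted by the algorithm of Theorem~\ref{thm_main}, together with all maps
$A\to C^+$ and $C\to A^+$, where $C$ is the alphabet of $\Gamma$. Let $S'$ be
the semigroup described by $\Gamma$. We can test whether the first map
induces a morphism $S\to S'$, by checking the defining relations. The
semigroup $S'$ is presented by the relations $c=\iota(c)$ for $c \in C$,
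$u=v$ for $(u,v)\in L_=$, and $uc=v$ for $(u,v)\in L_c$. So by
Lemma~\ref{lem_exchange}, with $U=S$, we can also test whether the second map
induces a morphism $S'\to S$. We then test on generators whether the two
morphisms are mutually inverse. Since $S$ is automatic, some choice passes
all the tests.
\end{proof}

As in Corollary~\ref{cor_classes}, no bound is needed to recognise completely
simple semigroups, completely zero-simple semigroups, Clifford semigroups or
bands of groups from such a presentation.

\subsection{Remaining questions}\label{sec_questions}

Theorem~\ref{thm_simple} shows that the bound in Theorem~\ref{thm_main}
cannot simply be deleted. It leaves open an intermediate possibility.

\begin{question}
Is there an algorithm to decide whether an automatic structure describes a
regular semigroup with finitely many idempotents?
\end{question}

The positive instances are recursively enumerable, by Theorem~\ref{thm_main}.
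To see the difficulty with the negative ones, let $\phi$ be an idempotent
endomorphism of an automatic group $G$. Extend the product of $G$ to
$G\cup\widehat G$ by
$$f\,\widehat g=\widehat{fg},\qquad
  \widehat f\,g=\widehat f\,\widehat g=\widehat{f\phi(g)}.$$
This is a regular semigroup, and it is effectively automatic, as in the proof
of Theorem~\ref{thm_four}. Its idempotents are $1$ and the elements
$\widehat g$ with $\phi(g)=1$. So an algorithm would decide whether a
retraction of an automatic group has finite kernel, and we do not know how to
do this. The same example shows that a finitely generated union of groups may
have infinitely many idempotents, so our methods do not settle the following.

\begin{question}
Is there an algorithm to decide whether an automatic structure describes a
union of groups?
\end{question}

We also leave open the question of whether one can decide if an uninterpreted
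automatic structure describes a monoid \cite[Question~3.6]{KO}. By
Theorem~\ref{thm_assignment}, this cannot be done by first computing an
assignment of generators.

\end{document}
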